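\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\title{{\sc A Short Proof of the Exponential Bound\\ on Peeling Sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Delete the points of a planar set one at a time, always choosing a vertex of the current
  convex hull. How few deletion orders can $n$ points in general position have?
  Dumitrescu and T\'oth proved that the minimum is $\Omega(3^n)$, and at most $12.29^n/100$
  for every $n \geq 3$. We give a short proof of their theorem, with $12$ in place of $12.29$.
  It bounds the number of orders for all subsets of their construction at once,
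  by an induction with two cases.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $P$ be a set of $n$ points in the plane in \emph{general position}, that is, with no three
on a line. A \emph{peeling sequence} of $P$ is an ordering $p_1,\ldots,p_n$ of its points in which
every $p_i$ is an \emph{extreme point} (a vertex of the convex hull) of $\{p_i,\ldots,p_n\}$.
For a convex $n$-gon all $n!$ orderings qualify. How small can their number be for other sets?

\paragraph{Definitions.}
Write $g(P)$ for the number of peeling sequences of $P$, with $g(\emptyset)=1$, and $g(n)$ for
the least value of $g(P)$ among sets of $n$ points in general position. Invertible affine maps
preserve extreme points, so they do not change $g$. Sorting the sequences of a nonempty set $P$
by their first point gives
\begin{equation} \label{eq:rec}
  g(P)=\sum_{p \text{ extreme in } P} g(P \setminus \{p\}).
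\end{equation}

Dumitrescu~\cite{Du22} introduced the problem and showed that $g(n)=\Omega(3^n)$ and
$g(n) \leq 2^{O(n \log\log n)}$. The first exponential upper bound is due to
Dumitrescu and T\'oth~\cite{DT}. Their main theorem states that $g(n)=\Omega(3^n)$ and that
$g(n) \leq 12.29^n/100$ for every $n \geq 3$.

\paragraph{Our results.}
We give a short, self-contained proof of that theorem, in a slightly stronger form.

\begin{theorem} \label{thm:main}
  Let $n \geq 3$. All sets of $n$ points in general position in the plane have at least
  $2 \cdot 3^{n-2}$ peeling sequences, and some such set has at most $12^n/100$.
\end{theorem}

The point set is the one from~\cite{DT}: three thin blocks, each built recursively, placed along
three rays. We show that \emph{every} subset $T$ of it satisfies
$g(T) \leq 3^{|T|} \, 4^{n-4}$ (for $n \geq 4$). If $T$ meets all three blocks, then its hull is a
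triangle, and the factor $3^{|T|}$ pays for the next deletion. If $T$ misses a block, then it lies in
two smaller copies of the construction, and the factor $4^{n-4}$ pays for interleaving them.
These are the only two cases.

Inserting the weights of Hisatsuga, Johnston and Miyazaki~\cite{HJM26} into the same induction gives
their bound $g(n) \leq (8+o(1))^n$ without the error term. This addition is not needed for
Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:eight}
  For every $n \geq 3$ we have $g(n) \leq 8^{n-2}$.
\end{theorem}

\paragraph{Related work.}
The earlier proofs of exponential upper bounds follow a peeling sequence until the first block runs
out, and estimate the number of ways to get there. Dumitrescu and T\'oth~\cite{DT} split this time
into four ranges, look at two levels of the recursion, and use entropy estimates.
Simon~\cite{Si25} obtained $9.78^n/500$ for $n \geq 6$ with thirteen cases.

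The shortest earlier proof we know, and the closest to ours, is that of Hisatsuga, Johnston and
Miyazaki~\cite{HJM26}. They show that deleting the $a$ leftmost or the $a$ rightmost points of the
construction leaves at most $e^{o(n)} 8^n 2^{-a}$ peeling sequences. To do so they track which end of
each block has been cut, arrange the possible prefixes in one tree for each choice of the first
exhausted block, and apply a weighted Kraft inequality to these trees. Simon~\cite{Si26} refined this
method by also tracking the side from which each block is peeled. His bound $O(6.57^n)$ is the
best we know of, and is asymptotically stronger than both theorems above.

The construction and Lemmas~\ref{lem:blocks} and~\ref{lem:mix} come from~\cite{DT}, and we
include their short proofs. A similar construction was used earlier by Edelsbrunner and
Welzl~\cite{EW85} for halving lines. An induction hypothesis that gains a constant factor for each
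deleted point appears in~\cite{HJM26}. Our contribution is Lemma~\ref{lem:subsets}, which admits
arbitrary subsets and makes that factor equal to $3$, the size of the hull. Because all subsets are
admitted, the order and orientation of the blocks play no role. Because the factor is $3$, there are no
prefixes to count, so the proof needs no stopping time, trees, weights or binomial estimates.

Section~\ref{sec:prelim} treats the lower bound and small sets. Theorem~\ref{thm:main} is proved in
Section~\ref{subsec:first} and Theorem~\ref{thm:eight} in Section~\ref{subsec:second}.
Section~\ref{sec:remarks} contains some final remarks.

\section{Lower bound and small values of $n$} \label{sec:prelim}

For small sets the trivial bound $g(T) \leq |T|!$ is all we need.

\begin{proposition} \label{prop:small}
  If $4 \leq n \leq 12$ and $0 \leq t \leq n$, then $t! \leq 3^t \, 4^{n-4}$.
\end{proposition}
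\begin{proof}
  The ratio $t!/3^t$ is at most $1$ for $t \leq 4$. Each of the at most $n-4$ further steps,
  from $t-1$ to $t$, multiplies it by $t/3 \leq 4$.
\end{proof}

\paragraph{Lower bound.}
We repeat the argument of~\cite{Du22}. Three or more points in general position have at least three
extreme points, so~\eqref{eq:rec} gives $g(n) \geq 3 g(n-1)$ for $n \geq 3$.
As $g(2)=2$, we get $g(n) \geq 2 \cdot 3^{n-2}$.
\qed

\section{Upper bounds} \label{sec:main}

\subsection{Construction and first analysis} \label{subsec:first}

\begin{lemma} \label{lem:blocks}
  Let $P_1,P_2,P_3$ be finite sets, each in general position. They have pairwise disjoint images
  $B_1,B_2,B_3$ under invertible affine maps, called \emph{blocks}, whose union $S$ is in general
  position and has the following property:
  \begin{enumerate}[\rm (I)]
  \item A subset of $S$ that meets all three blocks has at most one extreme point in each block.
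  \end{enumerate}
\end{lemma}
\begin{proof}
  Rotate and translate each $P_i$ so that its $x$-coordinates are distinct and positive.
  Let $u_1,u_2,u_3$ be unit vectors at mutual angles of $120^\circ$, and let $v_i$ be a unit vector
  perpendicular to $u_i$. Let $B_i$ be the image of $P_i$ under the map
  \[ (x,y) \longmapsto x u_i + \varepsilon y v_i, \]
  and order its points by increasing $x$.

  For $\varepsilon=0$ the points are distinct and lie on three open rays from the origin $O$.
  The line containing one ray misses the other two, and a triangle with one vertex on each ray has $O$
  in its interior. Hence:
  \begin{enumerate}[(a)] \itemsep 1pt
  \item three points that are not all in the same block are not collinear;
  \item if $p$ precedes $p'$ in one block, and $q,r$ are taken one from each of the other two blocks,
    then $p$ is interior to the triangle $p'qr$ (since it lies strictly between $O$ and $p'$).
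  \end{enumerate}
  Distinctness, (a) and (b) are finitely many open conditions, so they also hold for some
  $\varepsilon>0$. The three maps are then invertible, so each block is in general position,
  and by~(a) so is $S$. If $T \subseteq S$ meets all three blocks, then by~(b) only the last point of
  $T \cap B_i$ can be extreme in $T$.
\end{proof}

\begin{lemma} \label{lem:mix}
  If a set $T$ in general position is the disjoint union of $X$ and $Y$, then
  $g(T) \leq 2^{|T|} g(X) g(Y)$.
\end{lemma}
\begin{proof}
  An extreme point of a set is extreme in every subset containing it. So a peeling sequence of $T$
  restricts to peeling sequences of $X$ and of $Y$. It can be recovered from these two and the set of
  positions occupied by $X$, for which there are at most $2^{|T|}$ choices.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma} \label{lem:subsets}
  For every $n \geq 4$ there is a set $S_n$ of $n$ points in general position such that
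  \begin{equation} \label{eq:key}
    g(T) \leq 3^{|T|} \, 4^{n-4} \quad \text{for all } T \subseteq S_n.
  \end{equation}
\end{lemma}
\begin{proof}
  We use induction on $n$. For $n \leq 12$ any set in general position will do, by
  Proposition~\ref{prop:small}. For $n>12$, write $n=n_1+n_2+n_3$ with each $n_i$ equal to
  $\lfloor n/3 \rfloor$ or $\lceil n/3 \rceil$, so that $4 \leq n_i<n$. Let $S_n=B_1 \cup B_2 \cup B_3$
  be the set that Lemma~\ref{lem:blocks} makes from $S_{n_1},S_{n_2},S_{n_3}$.
  Any two blocks together have at most $m=n-\lfloor n/3 \rfloor$ points, and $3m \leq 2n+2$.
  We prove~\eqref{eq:key} by induction on $t=|T|$.

  \medskip
  \emph{Case 1. $T$ misses a block,} say $B_3$. (This includes $t=0$.)
  Then $t \leq m$. Apply Lemma~\ref{lem:mix} to $T \cap B_1$ and $T \cap B_2$, and then the bounds for
  subsets of $S_{n_1}$ and $S_{n_2}$:
  \[ g(T) \leq 2^t \cdot 3^t \, 4^{(n_1-4)+(n_2-4)} \leq 3^t \, 2^{3m-16}
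     \leq 3^t \, 2^{2n-14} < 3^t \, 4^{n-4}. \]

  \emph{Case 2. $T$ meets all three blocks.}
  By~(I), the sum in~\eqref{eq:rec} has at most three terms, so
  \[ g(T) \leq 3 \cdot 3^{t-1} \, 4^{n-4} = 3^t \, 4^{n-4}. \qedhere \]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
The lower bound was shown in Section~\ref{sec:prelim}. For $n \geq 4$, taking $T=S_n$
in~\eqref{eq:key} gives $g(S_n) \leq 12^n/256 < 12^n/100$. For $n=3$ we have $g(3)=6<12^3/100$.
\qed

\subsection{Second analysis} \label{subsec:second}

Case~2 above charges the three extreme points equally. Here they get the weights
$\frac12,\frac14,\frac14$ of~\cite{HJM26} instead.

\paragraph{Proof of Theorem~\ref{thm:eight}.}
We show by induction on $n \geq 3$ that some set $S'_n$ of $n$ points in general position satisfies
\begin{equation} \label{eq:key8}
  g(T) \leq 2^{|T|} \, 4^{n-3} \quad \text{for all } T \subseteq S'_n.
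\end{equation}
The theorem is the case $T=S'_n$. For $n \leq 8$ any set in general position will do, since $t!/2^t$
is at most $1$ for $t \leq 3$, and each further step up to $t=8$ multiplies it by at most $4$.

For $n>8$, take $n_1,n_2,n_3$ and $m$ as before, so that $3 \leq n_i<n$, and let
$S'_n=B_1 \cup B_2 \cup B_3$ be the set that Lemma~\ref{lem:blocks} makes from
$S'_{n_1},S'_{n_2},S'_{n_3}$. For $T \subseteq S'_n$ put
\[ w(T)=\sum_{i=1}^3 2^{|T|+|T \setminus B_i|}. \]
We claim that $g(T) \leq 4^{m-6} \, w(T)$, and prove this by induction on $t=|T|$.

\medskip
\emph{Case 1. $T$ misses a block.}
Then one term of $w(T)$ equals $4^t$. Lemma~\ref{lem:mix} and the bounds for the other two blocks give
$g(T) \leq 2^t \cdot 2^t \, 4^{m-6} \leq 4^{m-6} \, w(T)$.

\medskip
\emph{Case 2. $T$ meets all three blocks.}
Deleting a point of $B_j$ multiplies the $j$th term of $w(T)$ by $\frac12$ and the other two terms by
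$\frac14$. By~(I) there is at most one extreme point in each block, so~\eqref{eq:rec} gives
$g(T) \leq 4^{m-6} \left(\frac12+\frac14+\frac14\right) w(T) = 4^{m-6} \, w(T)$.

\medskip
This proves the claim. Since $|T \setminus B_i| \leq m$ for each $i$, it follows that
\[ g(T) \leq 4^{m-6} \cdot 3 \cdot 2^{t+m} = 3 \cdot 2^t \, 2^{3m-12}
   \leq 3 \cdot 2^t \, 2^{2n-10} < 2^t \, 4^{n-3}, \]
which is~\eqref{eq:key8}.
\qed

\section{Concluding remarks} \label{sec:remarks}

The base $12 = 3 \cdot 4$ can be read off from the two cases of Lemma~\ref{lem:subsets}.
Suppose we aim for a bound $\alpha^{|T|} \beta^n$, up to a constant factor. Case~2 asks for
$\alpha \geq 3$. Case~1 asks for $(2\beta)^{2/3} \leq \beta$, that is, $\beta \geq 4$.
The shift in the exponent $n-4$ absorbs the rounding of $n/3$ and supplies the constant factor in
Theorem~\ref{thm:main}.

No analysis of this construction can match the lower bound: Simon~\cite{Si26} showed that his version
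of it has at least $5.22^n$ peeling sequences when $n$ is a large power of $3$.
To our knowledge the following question is still open.

\begin{problem}[Dumitrescu and T\'oth~\cite{DT}]
  Does $g(n)$ grow at least as fast as $c^n$ for some $c>3$?
\end{problem}

\end{document}
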